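# A short proof of the stability of a shock–rarefaction wave in the inviscid limit of the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Wang, Wang and Wang proved that a Riemann solution of the isentropic Euler equations consisting of a weak shock and a rarefaction is stable and unique among inviscid limits of Navier–Stokes flows. We give a short proof that assumes no earlier contraction theorem or nonlinear Poincaré inequality. Our Lyapunov functional produces no interaction terms between the two waves, and our shock position is monotone in time. The estimate at the shock, for perturbations of any size, rests on one elementary variance bound. The proof also allows a rarefaction of arbitrary strength and improves the stability exponent from $1/3$ to $1/2$.

## 1. Introduction

### 1.1. The theorem

Consider
$$
v_t-u_x=0,\qquad u_t+p(v)_x=\nu\gamma\,(v^{-\alpha-1}u_x)_x,\qquad p(v)=v^{-\gamma}, \tag{1.1}
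$$
where $\gamma>1$ and $0<\alpha\le\gamma\le\alpha+1$. Put $\beta=\gamma-\alpha\in[0,1]$ and define the effective velocity
$$
h=u+\nu v^\beta p(v)_x=u+\nu\tfrac{\gamma}{\alpha}(v^{-\alpha})_x .
$$
Let $Q(v)=v^{1-\gamma}/(\gamma-1)$, so that $Q'=-p$. Write $Q(v|w)=Q(v)-Q(w)-Q'(w)(v-w)$, define $p(v|w)$ in the same way, and set
$$
\eta\big((v,h)\,|\,(w,k)\big)=Q(v|w)+\tfrac12(h-k)^2 .
$$

Let $U_-=(v_-,u_-)$ be joined to $U_m=(v_m,u_m)$ by a 1-shock of speed $-c<0$ and strength $\varepsilon>0$. With $p_-=p(v_-)$ and $p_m=p(v_m)$, this means
$$
p_m-p_-=\varepsilon,\qquad v_--v_m=\varepsilon/c^2,\qquad u_--u_m=\varepsilon/c. \tag{1.2}
$$
Let $U_m$ be joined to $U_+=(v_+,u_+)$, where $0<v_+\le v_m$, by a 2-rarefaction $U^r(x/t)$. The function $U^r=(v^r,u^r)$ is Lipschitz and equals $U_m$ on $(-\infty,0]$, and $u^r$ is nondecreasing. For a shift $X(t)\le ct$ put
$$
\bar U_X(t,x)=(\bar v_X,\bar u_X)=\begin{cases}U_-,&x\le -ct+X(t),\\ U^r(x/t),&x>-ct+X(t).\end{cases}
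$$
Taking $X=0$ gives the Riemann solution $\bar U$, with $\bar U(0,x)=U_\pm$ for $\pm x>0$.

Fix a smooth pair $(\hat v,\hat u)$ equal to $U_\pm$ for $\pm x\ge1$. A solution of (1.1) is *strong* on $[0,T]$ if $v$ and $1/v$ are positive and bounded, $v-\hat v,\ u-\hat u\in L^\infty(0,T;H^1)$, and $u-\hat u\in L^2(0,T;H^2)$.

A *reference family* is any family $W^\nu=(w^\nu,k^\nu)$ with $v_+\le w^\nu\le v_-$ and $W^\nu-\bar U(0)\to0$ in $L^2(\mathbb R)$ as $\nu\to0$.

**Theorem 1.** *There is $\varepsilon_0=\varepsilon_0(\gamma,\alpha,v_-)>0$ such that the following holds whenever $0<\varepsilon\le\varepsilon_0$, with $C$ depending only on $\gamma,\alpha,U_-,U_m,U_+$. Let $W^\nu$ be a reference family, and suppose that*
$$
\mathcal E_0=\int_{\mathbb R}\eta\big((v_0,u_0)\,|\,\bar U(0)\big)\,dx<\infty .
$$

1. *For small $\nu$ there are smooth data $(v_0^\nu,u_0^\nu)$ with $v_0^\nu>0$, converging a.e. to $(v_0,u_0)$, such that $v_0^\nu\to v_0$ in $L^1_{\rm loc}$ and*
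$$
\lim_{\nu\to0}\int_{\mathbb R}\eta\big((v_0^\nu,h_0^\nu)\,|\,W^\nu\big)\,dx=\mathcal E_0. \tag{1.3}
$$
*For these data, (1.1) has a global smooth solution, which is strong on every $[0,T]$.*

2. *Let $(v^\nu,u^\nu)$ be any strong solutions on $[0,T]$ satisfying (1.3). Every sequence $\nu\to0$ has a subsequence along which $v^\nu\rightharpoonup v_\infty$ and $u^\nu\rightharpoonup u_\infty$ in the space $\mathcal M_{\rm loc}((0,T)\times\mathbb R)$ of Radon measures. Here $v_\infty\in L^\infty(0,T;L^\infty+\mathcal M)$ and $u_\infty\in L^\infty(0,T;L^2_{\rm loc})$.*

3. *Let $dv_\infty=m\,dt\,dx+dv_s$ be the Lebesgue decomposition. There is $X\in BV(0,T)$, with $X(t)\le ct/2$, such that for a.e. $t$*
$$
\int\eta\big((m,u_\infty)|\bar U_X\big)\,dx+\int p(\overline V)\,v_s(t,dx)\le C\mathcal E_0, \tag{1.4}
$$
$$
|X(t)|+\int\eta\big((m,u_\infty)|\bar U\big)\,dx+\int p(\overline V)\,v_s(t,dx)\le C\big(\mathcal E_0+\sqrt{t\mathcal E_0}\big). \tag{1.5}
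$$
*Here $\overline V=v_-$ on the closure of $\{x<-ct+X(t)\}$, and $\overline V=v^r(x/t)$ elsewhere.*

*In particular, if $\mathcal E_0=0$, the whole family converges to $\bar U$.*

This contains Theorem 1.1 of Huang, Wang, Wang and Wang [7]. Their reference family is the pair (volume, effective velocity) of a viscous shock superposed with a rarefaction smoothed at a scale $a$, where $\nu\ll a\to0$. Its squared $L^2$ distance from $\bar U(0)$ is $O(\nu+a+\nu^2/a)$, so it is admissible. The printed statement in [7] leaves implicit two conventions used in its proof: the shock is weak ([7, Theorem 5.1]), and limits are taken along subsequences ([7, §6]). We have stated both.

Theorem 1 is stronger than [7] in two respects.

- In [7] the strength of the rarefaction is at most $C\varepsilon$. Here it is arbitrary.
- In [7] the right side of (1.5) is $C(T)(\mathcal E_0+\mathcal E_0^{1/3})$. Our bound implies this one, since $\mathcal E_0^{1/2}\le\mathcal E_0+\mathcal E_0^{1/3}$.

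### 1.2. Earlier proofs, and what is new

Huang, Wang and Yang [8] constructed particular viscous solutions converging to a shock–rarefaction wave. Stability among inviscid limits with large perturbations was proved for one shock by Kang and Vasseur [11, 12], with exponent $1/2$. They treated two shocks in [13]. Their argument combines a nonlinear Poincaré inequality with a long analysis of truncations of the pressure.

The proof in [7] imports both ingredients (its Lemmas 2.10 and 3.1). It then estimates the errors caused by superposing the two waves. The results on small $BV$ solutions in [3, 16] combine this shock theory with front tracking. Other recent work adapts the truncation scheme [6] or quotes the contraction theorem [2]. The streamlined account [15] concerns time-asymptotic stability at fixed viscosity. I know of no earlier proof of the large-perturbation estimate that avoids the scheme of [11, 12].

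The present proof makes three simplifications.

1. **No composite wave.** We add to the entropy relative to an exact rarefaction a cutoff times one fixed convex entropy; see (3.4). Each summand has an exact balance law. There are no interaction errors and no Grönwall argument.
2. **One variance bound.** Lemma 2 is a single application of Cauchy–Schwarz. It replaces both the nonlinear Poincaré inequality and the comparison with a truncated solution.
3. **A monotone shock position.** The speed is an explicit negative functional of $v$. One use of conservation of mass gives both the compactness and the smallness of the shift. We can then pass to the limit in $v$ at each fixed time.

Several ideas are taken from earlier work. Relative entropy is due to Dafermos and DiPerna [4, 5], and the effective velocity to Shelukhin and to Bresch and Desjardins [1]. Weighting the two sides of a shock differently is the $a$-contraction method [9]. From [11, 12] we take the maximization in $h$, the use of the profile as a coordinate, the expansion to third order, and the control of the shift by mass. One-sided bounds on shifts appear in [13, 7], and a weight of amplitude $\sqrt\varepsilon$ in [14].

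The only result used beyond textbook analysis is global existence at fixed viscosity [10]. It is stated in Section 5 and is needed only for the last sentence of part 1.

## 2. An inequality on the unit interval

In this section, integrals and norms are over $z\in(0,1)$. Constants depend only on $\gamma,\alpha,v_-$, and $\delta=\sqrt\varepsilon$ is small. We write $a\asymp b$ for $b/C\le a\le Cb$, and $\operatorname{Var}F=\int F^2-(\int F)^2$.

**Lemma 2.** *Let $F$ be bounded and locally absolutely continuous on $(0,1)$. Suppose $F_z^2\le(a+r)e$, where $a\ge0$ is a constant and $r,e\ge0$ are functions, with $r$ integrable. Then*
$$
\operatorname{Var}F\le\Big(\frac a2+\int r\Big)\int z(1-z)\,e .
$$

*Proof.* By Cauchy–Schwarz,
$$
\operatorname{Var}F=\iint_{x<y}\big(F(y)-F(x)\big)^2\,dx\,dy\le\iint_{x<y}\Big(a(y-x)+\int r\Big)\int_x^y e(z)\,dz\;dx\,dy .
$$
For fixed $z$, the integrals of $y-x$ and of $1$ over $\{x<z<y\}$ are $z(1-z)/2$ and $z(1-z)$. ∎

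Define
$$
p_*=p_--\delta,\qquad \tilde p=p_-+\delta^2z,\qquad P=\tilde p-p_*=\delta(1+\delta z),
$$
and let $v_*$ and $\tilde v(z)$ be the volumes with pressures $p_*$ and $\tilde p(z)$. Put
$$
M(s)=-c^2\frac{d}{ds}s^{-1/\gamma},\qquad \Gamma(z)=\delta^{-4}\big(c^2(v_--\tilde v)-\delta^2z\big),\qquad \kappa=-\tfrac12M'(p_-).
$$
The function $M$ is positive and convex, and $c\asymp\kappa\asymp1$. By (1.2), $\Gamma(0)=\Gamma(1)=0$. Differentiating, and then integrating twice, gives
$$
M(\tilde p)=1+\delta^2\Gamma',\qquad M'(\tilde p)=\Gamma''=-2\kappa+O(\delta^2),\qquad \Gamma=\kappa z(1-z)\big(1+O(\delta^2)\big). \tag{2.1}
$$
In particular $|\Gamma'|\le C$.

Let $v(z)$ be locally absolutely continuous, with values in some compact subset of $(0,\infty)$ and with $\int z(1-z)v_z^2<\infty$. No constant will depend on that compact set. Write $p=p(v)$ and
$$
f=\frac{p-p_*}{P},\qquad \mu=\Big(\frac v{\tilde v}\Big)^\beta,\qquad 
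q=c^2\,\frac{Q(v|v_*)-Q(\tilde v|v_*)}{P^2}=\int_1^f rM(p_*+Pr)\,dr .
$$
Finally, set
$$
N=\|f\|_2,\qquad A=\int q,\qquad \theta[v]=\frac{1+N}2+N^2(A-1)_+, \tag{2.2}
$$
$$
J(\lambda)=\frac{N^2}{2\lambda}+\frac\lambda2-1-\lambda A-\int\Gamma\mu\,p_zf_z,\qquad G=\int\frac{\Gamma\mu\,p_z^2}{2P}.
$$
In Section 3, a multiple of $J(\lambda)$ will bound the entropy production of a shock layer moving with speed $-c\lambda$.

**Proposition 3.** *If $\delta$ is small enough, then for every such $v$,*
$$
J(\theta[v])\le\min\{0,\;C-G\}.
$$

*Proof.* Write $\theta=\theta[v]$ and
$$
\theta_0=\frac{1+N}2,\qquad g=f-1=\frac{p-\tilde p}{P},\qquad b=\frac\beta\gamma\in[0,1],\qquad D=\int z(1-z)\mu f_z^2 .
$$
Note that $\mu=(\tilde p/p)^b$. Lemma 2 will always be applied with $e=\mu f_z^2$.

**Step 1: the case $A\ge2$.** Since $p_z=Pf_z+\delta^2f$, we have $2Pp_zf_z=p_z^2+P^2f_z^2-\delta^4f^2$. Hence
$$
-\int\Gamma\mu\,p_zf_z\le-G-\tfrac13\kappa\delta D+C\delta^3\int\mu f^2. \tag{2.3}
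$$
Also $c^2Q(\tilde v|v_*)/P^2=\frac12+O(\delta)$, so $q+1\ge Q(v|v_*)/(C\delta^2)$. In particular $A\ge-1$.

Let $B=\{\delta f>1\}$. On $B$ we have $p>p_*+1$ and $p\asymp\delta f$. Off $B$ the pressure is bounded by a constant. There $(1+v^\beta)(p-p_*)^2\le CQ(v|v_*)$, because $Q(v|v_*)$ is quadratic near $v_*$ and grows linearly as $v\to\infty$, while $\beta\le1$. Thus
$$
\begin{aligned}
&(1+\mu)f^2\le C(q+1)&&\text{off }B,\\
&\mu\asymp(\delta f)^{-b}\le1,\qquad q+1\ge1/(C\delta^2)&&\text{on }B.
\end{aligned}\tag{2.4}
$$

If $A\ge2$, then $\theta\ge\frac12+N^2$, and so $\int\mu f^2\le C(A+N^2)\le C\theta A$. By (2.3),
$$
J(\theta)\le-\big(\tfrac34-C\delta^3\big)\theta A-G\le-G,
$$
as required.

From now on assume $A\le2$. If $A\le1$ then $\theta=\theta_0$, and if $A>1$ then $J$ is decreasing. So it suffices to bound $J(\theta_0)$.

**Step 2: reduction to bounded $N$.** By (2.4), $|B|\le C\delta^2\le\frac12$. Let $y=(\delta f)^{2-b}$ on $B$ and $y=0$ elsewhere, and put $F=(y-1)_+$. Then $F$ is locally absolutely continuous and $F_z^2\le C\delta^2y\,\mu f_z^2$. Since $F$ vanishes off $B$, we have $\|F\|_2^2\le2\operatorname{Var}F$. Lemma 2 with $a=0$, together with $\|y\|_1\le C\delta\|y\|_2$, gives
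$$
\|y\|_2^2\le2|B|+2\|F\|_2^2\le C\delta^2+C\delta^3D\,\|y\|_2 .
$$
So $\|y\|_2\le C\delta(1+\delta^2D)$. On $B$ we have $f\le y/\delta$ and $\mu f^2\le Cy/\delta^2$. Using (2.4) off $B$, we obtain
$$
N+\int\mu f^2\le C(1+\delta^2D). \tag{2.5}
$$
Since $A\ge-1$, the first four terms of $J(\theta_0)$ sum to at most $2N$. By (2.3) and (2.5),
$$
J(\theta_0)\le C-\tfrac14\kappa\delta D-G .
$$
This proves the bound $C-G$. It also proves $J(\theta_0)\le0$ unless $\delta D\le C$, in which case (2.5) gives $N\le C$. It remains to prove $J(\theta_0)\le0$ when $N\le C$.

**Step 3: expansion.** Let
$$
\varphi(f)=g^2+\tfrac23g^3=\tfrac23f^3-f^2+\tfrac13=\tfrac13(f-1)^2(2f+1).
$$
In the integral defining $q$, replace $M$ by its tangent line at $\tilde p$. By (2.1),
$$
q=\tfrac12(f^2-1)+\delta^2\Gamma'\big(g+\tfrac12g^2\big)+\tfrac12\Gamma''P\varphi(f)+\rho,\qquad \rho=\int_1^f r\,\ell(r)\,dr,
$$
where $\ell(r)=M(p_*+Pr)-M(\tilde p)-M'(\tilde p)P(r-1)$. By convexity, $\ell\ge0$. We claim that
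$$
\rho\ge-C\delta^2g^2,\qquad \frac{(\mu f-1)^2}{\mu}\le C(\rho+g^2). \tag{2.6}
$$

For the first inequality, only $r\in[\max(f,0),1]$ can contribute negatively to $\rho$. For such $r$ we have $\ell(r)\le C\delta^2g^2$.

For the second, consider first $v\ge2v_-$. Then $|f|\le C/\delta$, so the left side is at most $Cv/\delta^2$, and $|q-\rho|\le C/\delta^2$. Since $q+1\ge v/(C\delta^2)$, the inequality holds for $v\ge v_1$, where $v_1$ is a large constant. For $v\le v_1$ we have $\mu\le C$ and $(\mu-1)^2/\mu\le C(p-\tilde p)^2$. The latter bound follows from the mean value theorem for bounded $p$, and from $1/\mu\le Cp$ for large $p$. Writing $\mu f-1=\mu g+(\mu-1)$, we see that the left side is at most $Cg^2\le2C(\rho+g^2)$. This proves (2.6).

An integration by parts gives
$$
-\int\Gamma\mu\,p_zf_z=-\int\Gamma P\mu f_z^2+\delta^2\int\Gamma'g-\delta^2\int\Gamma(\mu f-1)f_z .
$$
Substituting this and the expansion of $q$, we get the exact formula
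$$
\begin{aligned}
J(\theta_0)={}&-(N-1)^2\,\frac{N^2+4N+2}{4(N+1)}+\frac{1-N}2\,\delta^2\int\Gamma'g-\frac{\theta_0}2\int\big(\delta^2\Gamma'g^2+\Gamma''P\varphi(f)\big)\\
&-\int\Gamma P\mu f_z^2-\theta_0\int\rho-\delta^2\int\Gamma(\mu f-1)f_z .
\end{aligned}
$$
The first term is at most $-\frac12(N-1)^2$. The second is at most $C\delta^2\big((N-1)^2+\int g^2\big)$. By Young's inequality, (2.6) and $\frac12\le\theta_0\le C$, the last two terms sum to at most
$$
C\delta^2\Big(D+\int g^2\Big)-(\theta_0-C\delta^2)\int\rho\le C'\delta^2\Big(D+\int g^2\Big).
$$
With (2.1), this yields
$$
J(\theta_0)\le-\tfrac13(N-1)^2+\kappa\delta\Big\{\theta_0\int\big[\varphi(f)+C\delta\big(|\varphi(f)|+g^2\big)\big]-(1-C\delta)D\Big\}.
$$

The square bracket is at most $(1+C\delta)\varphi(|f|)$, with a new $C$. Indeed, if $f\ge0$, then $g^2\le3\varphi(f)$. If $f<0$, then $\varphi(f)=\varphi(|f|)-\frac43|f|^3$, while
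$$
|\varphi(f)|+g^2\le C(1+|f|^3)\le C'\big(\varphi(|f|)+|f|^3\big).
$$
Therefore
$$
J(\theta_0)\le-\tfrac13(N-1)^2+\kappa\delta\Big\{(1+C\delta)\,\theta_0\int\varphi(|f|)-(1-C\delta)D\Big\}. \tag{2.7}
$$

**Step 4: the cubic term.** Let $S_1=(\operatorname{Var}|f|)^{1/2}$ and $S_2=(\operatorname{Var}f^2)^{1/2}$. Cauchy–Schwarz for the covariance of $|f|$ and $f^2$ gives
$$
\int|f|^3\le N^2\int|f|+S_1S_2\le N^3+S_1S_2 .
$$
Hence $\int\varphi(|f|)\le\varphi(N)+\frac23S_1S_2$. Since $\varphi(N)\le C(N-1)^2$, (2.7) becomes
$$
J(\theta_0)\le-\tfrac14(N-1)^2+\kappa\delta\Big\{(1+C\delta)\frac{1+N}3S_1S_2-(1-C\delta)D\Big\}. \tag{2.8}
$$

Now $1/\mu\le\max(1,p/\tilde p)\le1+C\delta|g|$. Also $\int f^2|g|\le(N^2+S_2)(N+1)$. Apply Lemma 2 to $|f|$ with $a=1$, and to $f^2$ with $a=0$:
$$
S_1^2\le\big(\tfrac12+C\delta\big)D,\qquad S_2^2\le4D\int\frac{f^2}\mu\le4D\,(N^2+C\delta+C\delta S_2).
$$
The second bound gives $S_2\le2(N+C\sqrt\delta)\sqrt D+C\delta D$. Since also $S_1\le N\le C$, we obtain both
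$$
S_1S_2\le(\sqrt2N+C\sqrt\delta)\,D\qquad\text{and}\qquad S_1S_2\le C\sqrt D+C\delta D .
$$

If $N\le1.01$, then $\sqrt2N(1+N)/3<0.96$. The first bound makes the braces in (2.8) nonpositive for small $\delta$.

If $N>1.01$, the second bound shows that the braces are at most $C\sqrt D-D/2\le C'$. Hence $J(\theta_0)\le-\frac14\cdot10^{-4}+C\delta\le0$. ∎

## 3. The estimate uniform in the viscosity

Fix $\delta=\sqrt\varepsilon<1$ small enough for Proposition 3. From now on, constants may depend on $\gamma,\alpha$ and the three states. They do not depend on $\nu$, $T$ or the solution.

Uniformly for $w\in[v_+,v_-]$, we have $Q(v|w)\asymp(v-w)^2$ when $v\in[v_+/2,2v_-]$, and $Q(v|w)\asymp v+v^{1-\gamma}$ otherwise. Also $p(v|w)\ge\max\{0,v/C-C\}$. Hence, for states $W,W'$ with volumes in $[v_+,v_-]$,
$$
\eta(U|W)\le C\eta(U|W')+C|W-W'|^2, \tag{3.1}
$$
and
$$
|v-w|\le C\big(Q(v|w)+Q(v|w)^{1/2}\big),\qquad v^\beta\le1+v\le C\big(1+\min\{Q(v|w),p(v|w)\}\big). \tag{3.2}
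$$

Let $(v,u)$ be a strong solution, and write $U=(v,h)$ and $p=p(v)$. By (1.1), $v_t=u_x$ and $h_t=-p_x$. Let $R=(v^R,u^R)$ be a Lipschitz solution of the Euler equations, with $p^R=p(v^R)$. Then
$$
\eta(U|R)_t=-(p-p^R)u_x+p'(v^R)(v-v^R)u^R_x-(h-u^R)(p-p^R)_x .
$$
Since $h=u+\nu v^\beta p_x$, this is
$$
\eta(U|R)_t+\big[(p-p^R)(u-u^R)\big]_x=-u^R_x\,p(v|v^R)-\nu v^\beta p_x(p-p^R)_x. \tag{3.3}
$$

### The functional

Let $\tau=\nu^{1/3}$, and from now on take $R(t,x)=U^r\big(x/(t+\tau)\big)$. This is an exact Lipschitz Euler solution, with
$$
R=U_m\ \text{ for }x\le0,\qquad 0\le u^R_x\le C/\tau,\qquad |p^R_x|\le Cu^R_x,\qquad \int u^R_x\,dx\le C .
$$

Let $z(\xi)$ solve the profile equation
$$
c\,\tilde v(z)^\beta z'=\delta^2\Gamma(z),\qquad z(0)=\tfrac12 .
$$
By (2.1), $z$ is an increasing diffeomorphism from $\mathbb R$ onto $(0,1)$ that converges exponentially at both ends. Denote its inverse by $\xi(z)$. Define the shock position by
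$$
Z'(t)=-c\,\theta\big[\,v\big(t,Z(t)+\nu\xi(\cdot)\big)\big],\qquad Z(0)=0 .
$$
For the given solution, $v$ is continuous and bounded above and below. By (2.2) and dominated convergence, the right side is a bounded continuous function of $(t,Z)$. Peano's theorem gives a $C^1$ solution on $[0,T]$, and $Z'\le-c/2$.

With $z=z\big((x-Z(t))/\nu\big)$, define
$$
\omega=\frac{1-z}{1+\delta z},\qquad H(U)=(1+\delta)\eta(U|U_-)-\eta(U|U_m),
$$
$$
\mathcal F(t)=\int_{\mathbb R}\big[\eta(U|R)+\omega H(U)\big]\,dx. \tag{3.4}
$$

Apply (3.3) to the constant solutions $U_-$ and $U_m$. This gives
$$
H_t+K_x=-\delta\nu v^\beta p_x^2,\qquad K=(1+\delta)(p-p_-)(u-u_-)-(p-p_m)(u-u_m).
$$
Put $u_*=u_-+\delta/c$. Using (1.2), we can rewrite
$$
H=\Phi(v)+\frac\delta2(h-u_*)^2-\frac{\delta^3(1+\delta)}{2c^2},\qquad K=\delta(p-p_*)(u-u_*)+\frac{\delta^3(1+\delta)}c, \tag{3.5}
$$
where $\Phi(v)=(1+\delta)Q(v|v_-)-Q(v|v_m)$. Since $\Phi'(v)=-\delta(p-p_*)$, we have $\Phi=\delta Q(\cdot|v_*)+\text{const}$. In particular $H\ge-C$.

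### Coercivity

Let $\bar U^\nu=(\bar v^\nu,\bar u^\nu)$ equal $U_-$ for $x\le Z(t)$ and $R$ for $x>Z(t)$.

For $x>Z$, the integrand in (3.4) lies between $\eta(U|R)-C\omega$ and $C\eta(U|R)+C\omega$. This follows from $H\ge-C$ and (3.1).

For $x\le Z$, we have $R=U_m$ and $\omega\ge1/(2+\delta)$. The integrand equals $(1+\delta)\omega\,\eta(U|U_-)+(1-\omega)\eta(U|U_m)$. It therefore lies between $\frac12\eta(U|U_-)$ and $C\eta(U|U_-)+C(1-\omega)$.

Integrating the exponential tails, we get
$$
\frac12\int\eta(U|\bar U^\nu)\,dx-C\nu\le\mathcal F\le C\int\eta(U|\bar U^\nu)\,dx+C\nu. \tag{3.6}
$$

### The time derivative

Since $U_t\in L^\infty(0,T;L^2)$, the function $\mathcal F$ is absolutely continuous. For a.e. $t$, the total flux $(p-p^R)(u-u^R)+\omega K$ vanishes at $\pm\infty$. Using $\omega_t=c\theta\,\omega_x$, we find
$$
\mathcal F'=I-\int u^R_x\,p(v|v^R)\,dx+\nu\int v^\beta p_xp^R_x\,dx, \tag{3.7}
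$$
where
$$
I=\int(K+c\theta H)\,\omega_x\,dx-\nu\int(1+\delta\omega)v^\beta p_x^2\,dx .
$$
The term $I$ does not involve the rarefaction.

Change variables from $x$ to $z$ in $I$, and use the notation of Section 2. The function $v$ is admissible there because $v_x\in L^2$. We have
$$
\omega_z=-\frac{(1+\delta)\delta^2}{P^2},\qquad 1+\delta\omega=\frac{(1+\delta)\delta}P,\qquad h-u=\nu v^\beta p_x=\frac{\delta^2}c\Gamma\mu\,p_z .
$$
Moreover $-\omega\Phi'(\tilde v)=\delta^2(1-z)=p_m-\tilde p$. Integrating by parts,
$$
\int_0^1\Phi(\tilde v)\,\omega_z\,dz=Q(v_-|v_m)+\int_0^1\frac d{dz}Q(\tilde v|v_m)\,dz=0 .
$$
It follows that $\int_0^1\Phi(v)P^{-2}dz=\delta A/c^2$. Insert (3.5) into $I$, and use $\int_0^1\omega_z\,dz=-1$ and $p_z-\delta^2f=Pf_z$. The result is
$$
\frac{c\,I}{(1+\delta)\delta^3}=-\int_0^1\Big(fk+\frac\theta2k^2\Big)dz+\frac\theta2-1-\theta A-\int_0^1\Gamma\mu\,p_zf_z\,dz,\qquad k=\frac{c(h-u_*)}P .
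$$
Since $-fk-\frac\theta2k^2\le f^2/(2\theta)$, the right side is at most $J(\theta)$.

The dissipation satisfies
$$
\Delta:=\nu\int v^\beta p_x^2\,dx=\frac{\delta^2}c\int_0^1\Gamma\mu\,p_z^2\,dz\le\frac{2(1+\delta)\delta^3}c\,G .
$$
So Proposition 3 gives, for $\tau\le1$,
$$
I\le\min\{0,\;C-\Delta/2\}\le\tau\,(C-\Delta/2).
$$

For the last term of (3.7), use Young's inequality, (3.2) and $\nu/\tau^2=\tau$:
$$
\nu\int v^\beta p_xp^R_x\,dx\le\frac\tau4\Delta+\frac\nu\tau\int v^\beta|p^R_x|^2dx\le\frac\tau4\Delta+C\tau\int u^R_x\big(1+p(v|v^R)\big)\,dx .
$$
For small $\nu$, the part containing $p(v|v^R)$ is absorbed by the second term of (3.7). We conclude that
$$
\mathcal F'+\frac\tau4\Delta\le C\tau. \tag{3.8}
$$

Now take a family of solutions satisfying (1.3). Since $\bar U^\nu(0)-W^\nu\to0$ in $L^2$, estimates (3.1), (3.6) and (3.8) give numbers $e_\nu$ such that
$$
\sup_{0\le t\le T}\int\eta(U^\nu|\bar U^\nu)\,dx+\tau\int_0^T\Delta\,dt\le e_\nu,\qquad \lim_{\nu\to0}e_\nu= C\mathcal E_0. \tag{3.9}
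$$

## 4. The inviscid limit: proof of parts 2 and 3

For any bounded interval $L$, Cauchy–Schwarz, (3.2) and (3.9) give
$$
\int_0^T\!\!\int_L|u^\nu-h^\nu|\le\Big(\nu\int_0^T\!\!\int_L(v^\nu)^\beta\Big)^{1/2}\Big(\int_0^T\Delta\Big)^{1/2}\le C\tau\sqrt{Te_\nu(|L|+e_\nu)}\longrightarrow0. \tag{4.1}
$$
The bound does not depend on the position of $L$.

### The shift

Put $X^\nu(t)=Z^\nu(t)+ct$ and fix $t\in(0,T]$. Let $(v^\circ,u^\circ)(s,x)$ equal $U_-$ for $x\le-cs$ and $R(s,x)$ otherwise. This is a weak Euler solution, so $(v^\nu-v^\circ)_s=(u^\nu-u^\circ)_x$.

Let $\psi(x)$ equal $1$ on $[\min\{Z^\nu(t),-ct\},0]$ and fall linearly to $0$ over the two adjacent intervals of length $t$. Since $Z^\nu$ is decreasing, $(v^\circ,u^\circ)=\bar U^\nu$ wherever $\psi'\ne0$ and $s\le t$. The two also agree at $s=0$. Testing with $\psi$ gives
$$
(v_--v_m)X^\nu(t)=\int\psi\,(\bar v^\nu-v^\nu)(t)\,dx+\int\psi\,(v^\nu-\bar v^\nu)(0)\,dx-\int_0^t\!\!\int\psi'(u^\nu-\bar u^\nu)\,dx\,ds .
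$$
The support of $\psi$ has length at most $|X^\nu(t)|+Ct$, and $\|\psi'\|_2^2=2/t$. By (3.2), (3.9) and (4.1),
$$
|X^\nu(t)|\le Ce_\nu+C\sqrt{e_\nu\big(|X^\nu(t)|+t\big)}+o(1).
$$
Young's inequality then gives
$$
\limsup_{\nu\to0}|X^\nu(t)|\le C\big(\mathcal E_0+\sqrt{t\mathcal E_0}\big). \tag{4.2}
$$

Taking $t=T$ shows that the monotone functions $Z^\nu$ are uniformly bounded. By Helly's theorem, a subsequence converges at every $t$ to a monotone function $Z$ with $Z(t)\le-ct/2$. Then $X=Z+ct$ belongs to $BV(0,T)$ and obeys the bound in (4.2). For each $t>0$, $\bar U^\nu(t)\to\bar U_X(t)$ boundedly, and locally uniformly on $\mathbb R\setminus\{Z(t)\}$.

### Convergence

By (3.9), $h^\nu-\bar u^\nu$ has a weak-* limit in $L^\infty(0,T;L^2)$ along a further subsequence. Call the limit $u_\infty-\bar u_X$. Then
$$
\|u_\infty(t)-\bar u_X(t)\|_2^2\le C\mathcal E_0\qquad\text{for a.e. }t. \tag{4.3}
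$$
By (4.1), $u^\nu\rightharpoonup u_\infty$ in $\mathcal M_{\rm loc}$.

By (3.2) and (3.9), $v^\nu(t)$ is bounded in $L^1_{\rm loc}$, uniformly in $t$. Extract once more so that $v^\nu(0)$ converges weakly as a measure. For $\chi\in C^1_c(\mathbb R)$,
$$
\int\chi\,v^\nu(t)\,dx=\int\chi\,v^\nu(0)\,dx-\int_0^t\!\!\int\chi'u^\nu\,dx\,ds,
$$
and the right side converges. Hence $v^\nu(t)$ converges weakly to a nonnegative measure $v_\infty(t)$ for every $t$. By dominated convergence, $v^\nu\rightharpoonup v_\infty:=v_\infty(t,dx)\,dt$ in $\mathcal M_{\rm loc}((0,T)\times\mathbb R)$.

Let $v_\infty(t)=m(t,x)\,dx+v_s(t,dx)$ be the Lebesgue decomposition at time $t$. These decompositions also give the one in space-time. Indeed, $m$ is the a.e. limit of the spatial averages of $v_\infty(t)$ over shrinking intervals, and $v_s(t)$ is carried by the set where these averages tend to infinity. That set is jointly Borel and Lebesgue null.

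### Lower semicontinuity

Fix $t>0$ and $\chi\in C_c(\mathbb R)$ with $0\le\chi\le1$. We pass to the limit in each term of
$$
Q(v^\nu|\bar v^\nu)=Q(v^\nu)+p(\bar v^\nu)\,v^\nu-\big[Q(\bar v^\nu)+\bar v^\nu p(\bar v^\nu)\big].
$$

The bracket converges boundedly a.e.

For the middle term, write $p(\bar v^\nu)=p_-+\big(p(\bar v^\nu)-p_-\big)$. The second summand is nonnegative and converges locally uniformly on $(Z(t),\infty)$. Its counterpart $p(\bar v_X)-p_-$ vanishes on $(-\infty,Z(t)]$. Exhausting $(Z(t),\infty)$ by continuous cutoffs, we get
$$
\liminf_{\nu\to0}\int\chi\,p(\bar v^\nu)v^\nu\,dx\ge\int\chi\,p(\bar v_X)\,v_\infty(t,dx).
$$

For the first term, let $j_r$ be a standard even mollifier of width $r$. By (3.9), $Q(v^\nu)$ is bounded in $L^1_{\rm loc}$. So Jensen's inequality gives
$$
\int\chi\,Q(j_r*v^\nu)\,dx\le\int(j_r*\chi)\,Q(v^\nu)\,dx\le\int\chi\,Q(v^\nu)\,dx+o(1)\qquad(r\to0),
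$$
uniformly in $\nu$. We have $j_r*v^\nu\to j_r*v_\infty(t)$ pointwise as $\nu\to0$, and $j_r*v_\infty(t)\to m$ a.e. as $r\to0$. Two applications of Fatou's lemma, with $Q(0)=\infty$, give $\int\chi\,Q(m)\le\liminf\int\chi\,Q(v^\nu)$.

Adding the three terms and letting $\chi\uparrow1$, we obtain from (3.9)
$$
\int Q(m|\bar v_X)\,dx+\int p(\bar v_X)\,v_s(t,dx)\le C\mathcal E_0. \tag{4.4}
$$
Together with (3.2), this shows that $v_\infty\in L^\infty(0,T;L^\infty+\mathcal M)$.

The monotone function $Z$ is continuous at all but countably many $t$. At each point of continuity, $\overline V(t,x)=\bar v_X(t,x)$ for every $x$. Thus (4.3) and (4.4) prove (1.4).

Finally, $\|\bar U(t)-\bar U_X(t)\|_2^2\le C|X(t)|$. So (1.5) follows from (1.4), (3.1) and (4.2). If $\mathcal E_0=0$, then (1.5) identifies every subsequential limit with $\bar U$, and the whole family converges. ∎

## 5. The initial data: proof of part 1

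We use the following existence theorem.

**Theorem** (Kang–Vasseur [10, Theorem 1.1]). *Let $\gamma>1$ and $0<\alpha\le\gamma\le\alpha+1$, and consider*
$$
\varrho_t+(\varrho u)_y=0,\qquad (\varrho u)_t+(\varrho u^2+\varrho^\gamma)_y=(\varrho^\alpha u_y)_y .
$$
*Let $\hat\varrho>0$ and $\hat u$ be smooth monotone functions that are constant on $y\le-1$ and on $y\ge1$. Suppose that $\varrho_0-\hat\varrho,\ u_0-\hat u\in H^k$ for an integer $k\ge4$, that $\inf\varrho_0>0$, and that $\partial_yu_0\le\varrho_0^{\gamma-\alpha}$. Then there is a unique global solution such that, for every $T$, the density is bounded above and away from zero on $[0,T]\times\mathbb R$, and*
$$
\varrho-\hat\varrho\in L^\infty(0,T;H^k),\qquad u-\hat u\in L^\infty(0,T;H^k)\cap L^2(0,T;H^{k+1}).
$$

Pass to the mass coordinate, in which $\partial_y=\varrho\,\partial_x$, and rescale $(t,x)$ by $\gamma\nu$. We obtain a global smooth strong solution of (1.1) for all smooth data $(v,u)$ that equal $U_\pm$ near $\pm\infty$ and satisfy $v>0$ and
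$$
\gamma\nu\,u_x\le v^{1-\beta}. \tag{5.1}
$$

We also use the fact that $\int\eta(U|W)\,dx$ is continuous under $L^2$ perturbations of $U$ and $W$, provided the volumes stay in a fixed compact subset of $(0,\infty)$. This holds because $Q(v|w)/(v-w)^2$ is then bounded and continuous.

Replace $(v_0,u_0)$ by $\bar U(0)$ outside the set
$$
\{|x|\le n,\ \ 1/n\le v_0\le n,\ \ |u_0|\le n\}.
$$
The resulting pairs converge a.e. to $(v_0,u_0)$. Their volumes converge in $L^1_{\rm loc}$, since $v_0\in L^1_{\rm loc}$ by (3.2). Their entropies relative to $\bar U(0)$ increase to $\mathcal E_0$.

Mollify the $n$-th pair so finely that it moves by at most $2^{-n}$ in $L^2$ and its relative entropy changes by at most $2^{-n}$. This gives smooth pairs $(v_n,u_n)$, equal to $U_\pm$ near $\pm\infty$ and with $v_n>0$, which have the same three convergence properties.

Fix $n$ and let $\nu\to0$. Then $(v_n,u_n)$ eventually satisfies (5.1), and $\nu v_n^\beta p(v_n)_x\to0$ in $L^2$. Hence
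$$
\int\eta\Big(\big(v_n,\,u_n+\nu v_n^\beta p(v_n)_x\big)\,\Big|\,W^\nu\Big)dx\longrightarrow\int\eta\big((v_n,u_n)\,|\,\bar U(0)\big)\,dx .
$$
Choose $\nu_n\downarrow0$ so that, for all $\nu\le\nu_n$, (5.1) holds and these two integrals differ by at most $1/n$. Set $(v_0^\nu,u_0^\nu)=(v_n,u_n)$ for $\nu_{n+1}<\nu\le\nu_n$. These data have all the properties in part 1. This completes the proof of Theorem 1. ∎
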